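\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\intE}{\int_{\Proj(E)}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\title{A Morelli type formula for arbitrary torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus $T$ act on $X$ and let $\alpha$ be an equivariant homology
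class of dimension $d$. When $X$ is a complete $\Q$-factorial toric
variety, Hattori wrote $\alpha$ as a combination of orbit closures with
coefficients depending on a generic $(d+1)$-plane $E$ in the Lie algebra
of $T$. We prove such a formula for every torus action, on a possibly
singular and non-complete scheme or on a finite $T$-CW complex, and for
every plane $E$ of dimension greater than $d$, generic or not. The local
terms are canonical integrals of Bott residues over the projective space
of $E$. The bound on $\dim E$ is optimal, and below it we determine
exactly the classes for which the formula holds. As an application we
compute all Baum-Bott residues of the foliations defined by torus actions
on projective manifolds, including those at components of excess
dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus of dimension $n$ and $N$ its lattice of one-parameter
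subgroups. If $X$ is a toric variety for $T$, the Chow group $A_d(X)$ is
spanned by the orbit closures $V(\sigma)$ with $\dim\sigma=n-d$.
Danilov \cite{Dan} asked for an expression of the Todd class in these
generators whose coefficients depend only on the individual cones.
Morelli \cite{Mor} found one whose coefficients are rational functions
on the Grassmann manifold $G_{d+1}(N_\Q)$, by applying the residue
theorem of Baum and Bott \cite{BB} to the foliation defined by a generic
$(d+1)$-plane $E\subset N_\Q$.

Hattori \cite{Hat1} showed that any equivariant cohomology class $x$ of
degree $2(n-d)$ on a complete $\Q$-factorial toric variety has such an
expression:
\begin{equation}\label{eq:hattori}
 \bar x=\sum_{\dim\sigma=n-d}
 \frac{\iota_\sigma^*(x)}{\iota_\sigma^*(x_\sigma)}(v_{E,\sigma})\,
 \bar x_\sigma .
\end{equation}
Here the bar denotes the underlying ordinary class, $x_\sigma$ is the
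product of the divisor classes of the edges of $\sigma$,
$\iota_\sigma^*$ is the restriction to the orbit of $\sigma$, and
$v_{E,\sigma}$ spans the intersection of $E$ with the span of $\sigma$.
His main theorem is the numerical form of \eqref{eq:hattori}, which he
extended to complete multi-fans and torus orbifolds \cite{Hat1,Hat2}.
For simplicial fans the same coefficients occur in
Pommersheim and Thomas \cite[Theorem 3]{PT}. Equivariant local formulas
for the Todd class of a toric variety are due to Berline and Vergne
\cite{BV} and to Fischer and Pommersheim, see \cite{FP}. In both of his
papers Hattori suggested that sufficiently well behaved actions of
compact tori should have topological residue formulas of Baum-Bott type.

Formula \eqref{eq:hattori} rests on two circumstances: $X$ has finitely
many orbits, and $E$ is generic. Together they force the set $Z$ of
points fixed by some non-zero vector of $E$ to have dimension at most
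$d$. This is the case of expected dimension, in which Baum-Bott residues
are computed on transversal discs (\cite[Theorem 3]{BB}, \cite{CL}).
For other actions or other planes, $Z$ is a union of intersecting fixed
point sets whose dimensions may be arbitrarily large. In this situation
the residues are known to be represented by currents \cite{KLW} and to
be functorial under suitable pull-backs \cite{CS}, but we know of no
earlier formula like \eqref{eq:hattori}.

Our aim is to remove all of these restrictions. To each vector $v$ in the
Lie algebra and each equivariant class $\alpha$ of dimension $d$, the
localization theorem attaches a class $B_v(\alpha)$ of dimension $d$ on
the fixed point set of $v$. It is a piecewise rational function of $v$.
We construct a canonical integral for such functions and prove that
\begin{equation}\label{eq:intro}
 \bar\alpha=\intE \overline{i_*B_v(\alpha)}\qquad
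 \text{whenever } \dim E>d .
\end{equation}
The space $X$ need not be toric, smooth or complete, and $E$ need not be
generic or rational. In the situation of \eqref{eq:hattori} the integrand
is concentrated at the points $v_{E,\sigma}$, and the integral is the sum
of its values. The proof also applies to compact tori, where it gives a
formula of the kind suggested by Hattori, with no condition on the action.

For $\dim E=1$, \eqref{eq:intro} is the usual localization formula
\cite{AB,EG2}. In general we show that the integral is a left inverse of
the push-forward from $Z$ to $X$. When $Z$ is the union of the orbits of
at most a given dimension, the injectivity of this push-forward in
equivariant homology is due to Allday, Franz and Puppe
\cite[Section 4]{AFP}. The construction of the integral uses a partial
fraction argument familiar from the Jeffrey-Kirwan residue \cite{BrV},
and it is modelled on the valuations which vanish on polyhedra
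containing a line \cite{Law}.

The results are stated in Section 2. The main one is Theorem
\ref{theo:main}, and Theorem \ref{theo:sharp} shows that it is optimal.
Section 3 constructs the integral, and Section 4 contains the proofs of
the two theorems. In Section 5 we return to toric varieties and
multi-fans. Section 6 identifies our local terms with Baum-Bott residues.

\section{Statement of main results}

Let $\kk$ be any field of characteristic $0$. Put $V=N\otimes\kk$ and
$S=\Sym V^*$; characters of $T$ are regarded as elements of $V^*$. We
treat two cases at once.
\begin{itemize}
\item[(A)] $T$ is an algebraic torus acting on a separated scheme $X$ of
finite type over an algebraically closed field. $H_d(X)$ and $H^T_d(X)$
are the ordinary and equivariant Chow groups \cite{EG1}, tensored with
$\kk$.
\item[(B)] $T$ is a compact torus and $X$ is a finite $T$-CW complex, or
the complement of a subcomplex in one. $H_d(X)$ and $H_d^T(X)$ are the
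ordinary and equivariant Borel-Moore homology groups with coefficients
in $\kk$ (see \cite{EG1,AFP}).
\end{itemize}
Case (B) includes all smooth actions on compact manifolds. In both cases
$H^T_*(X)$ is a graded $S$-module, and $V^*$ lowers degrees by $1$ in (A)
and by $2$ in (B). The forgetful map $H_d^T(X)\to H_d(X)$,
$\alpha\mapsto\bar\alpha$, kills $V^*H_*^T(X)$. Push-forwards by closed
inclusions are all written $i_*$.

A rational subspace $K\subset V$ corresponds to a subtorus $T_K$, whose
fixed point set is denoted by $X^K$. The rational subspace $V_z$
corresponding to the stabilizer of a point $z$ is called an
\emph{isotropy subspace}. There are finitely many of them. For $v\in V$
put $X^v=\{z\mid v\in V_z\}$. Thus $X^v=X^K$ for the smallest rational
subspace $K$ containing $v$. We use the following standard facts
\cite{AFP,Bri,EG1,EG2}.
\begin{itemize}
\item[(F1)] For $Y\subset X$ closed and invariant (a union of cells in
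(B)), the sequence $H_*^T(Y)\to H_*^T(X)\to H_*^T(X\setminus Y)$ is exact.
In (A) the second map is onto. In (B) the sequence is part of a long exact
sequence.
\item[(F2)] If $T_K$ acts trivially on $Y$, change of groups gives a
natural isomorphism
$S\otimes_{\Sym K^\perp}H_*^{T/T_K}(Y)\cong H_*^T(Y)$.
\item[(F3)] Let $q$ be a product of characters which is non-zero on $K$
and vanishes on every isotropy subspace not containing $K$. Then
$i_*:H_*^T(X^K)\to H_*^T(X)$ is injective, and each element of its
cokernel is killed by a power of $q$.
\item[(F4)] Let a torus $G$ of dimension $l$ act on $Y$ with finite
stabilizers. In (A), $H_j^G(Y)$ is spanned by the classes of the invariant
subvarieties of dimension $j$. In (B), $H_j^G(Y)\cong H_{j-l}(Y/G)$. In
both cases $H_j^G(Y)=0$ for $j<l$.
\end{itemize}

\begin{note}
(F3) is the localization theorem for the subtorus $T_K$. The set
$X\setminus X^K$ has a finite invariant stratification such that, on each
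stratum, a multiple of some factor of $q$ defines an equivariantly
trivial line bundle. By the long exact sequence (of higher Chow groups
in (A), see \cite{EG2,AKLPR}), the kernel and cokernel of $i_*$ are
$q$-power torsion. By (F2), $q$ is not a zero divisor on $H_*^T(X^K)$.
\end{note}

We first introduce the integral. Let $E$ be a finite dimensional
$\kk$-vector space. For a subspace $L$, a product $q$ of $m\geq0$ linear
forms and a homogeneous polynomial $p$ of degree $m$, define a function
on $E$ by
\[
 [L;p,q](v)=\begin{cases} p(v)/q(v) & \text{if $v\in L$ and $q(v)\ne0$},\\
 0&\text{otherwise.}\end{cases}
\]
The span $\RR(E)$ of these functions is the space of \emph{piecewise
rational functions} of degree $0$. It is closed under products and under
restriction to subspaces. It contains the characteristic function $1_L$
of every subspace, and in particular $\delta=1_{\{0\}}$. We say that $f$
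is \emph{polynomial along} a non-zero vector $\lambda$ if
$c\mapsto f(v+c\lambda)$ is a polynomial function on $\kk$ for every
$v\in E$.

\begin{prop}\label{prop:int}
For $E\neq0$ there is a unique linear map $\intE:\RR(E)\to\kk$ such that
$\intE\delta=0$, and $\intE f=f(0)$ whenever $f$ is polynomial along some
non-zero vector.
\end{prop}

The first condition says that $\intE f$ depends only on the function
induced by $f$ on $\Proj(E)$. Since $\intE1_L=1$ for $L\ne0$, the integral
of a function with finite support in $\Proj(E)$ is the sum of its values.
A finite formula for the general case is given in \eqref{eq:explicit}.
Vector valued functions are integrated coordinatewise.

Next we introduce the integrand. Let $s$ be an indeterminate. For $v\in V$
let $\tau_{sv}:S\to S[s]$ be the translation $p\mapsto p(\,\cdot+sv)$.
If $v\in K$ and $T_K$ acts trivially on $Y$, then (F2) allows us to define
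\[
 \tau_{sv}:H_*^T(Y)\to H_*^T(Y)[s],\qquad
 p\otimes\gamma\mapsto\tau_{sv}(p)\otimes\gamma .
\]
This map does not depend on $K$, by the transitivity of change of groups.
It commutes with proper push-forward and with restriction to open sets.

Let $\alpha\in H_d^T(X)$ and $v\in V$. By (F3) we can write
$q\alpha=i_*\beta$, where $\beta\in H_*^T(X^v)$ and $q\in S$ is homogeneous
with $q(v)\neq0$. The leading coefficient of $\tau_{sv}q$ is $q(v)$, so
$\tau_{sv}q$ is invertible in $S((s^{-1}))$. Put
\begin{equation}\label{eq:B}
 B_v(\alpha)=\CT_\infty\frac{\tau_{sv}\beta}{\tau_{sv}q}\in H_d^T(X^v),
\end{equation}
where $\CT_\infty$ is the coefficient of $s^0$ in the Laurent series in
$s^{-1}$. If also $q'\alpha=i_*\beta'$, then $q'\beta=q\beta'$ by (F3).
Hence $B_v$ is well defined and linear. Note that $B_0(\alpha)=\alpha$.

Let $F$ be a connected component of some $X^K$. Define
$B_v(\alpha,F)\in H^T_d(F)$ to be the part of $B_v(\alpha)$ on $F$ if $F$
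is a component of $X^v$, and to be $0$ otherwise. It depends only on the
restriction of $\alpha$ to an invariant neighbourhood of $F$.

\begin{prop}\label{prop:B}
The function $v\mapsto B_v(\alpha,F)$ belongs to $\RR(V)\otimes H_d^T(F)$.
If $X$ is a smooth variety or a closed oriented smooth $T$-manifold,
$\alpha=x\cap[X]$, and $F$ is a component of $X^v$ with normal bundle
$\nu_F$, then
\begin{equation}\label{eq:smooth}
 \overline{B_v(\alpha,F)}=
 \left(\frac{x|_F(v)}{e(\nu_F)(v)}\cap[F]\right)_d .
\end{equation}
\end{prop}

In \eqref{eq:smooth}, $e$ is the equivariant Euler class and the suffix
denotes the part of dimension $d$. For an equivariant class $y$ on $F$,
the ordinary class $y(v)$ is obtained by restricting $y$ to
$H^*_{T_K}(F)=H^*(F)\otimes\Sym K^*$, where $K$ is the smallest rational
subspace containing $v$, and evaluating at $v$.

Now let $E\subset V$ be any subspace of dimension $r\geq1$. Let $\CC_E$ be
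the finite set of connected components of the $X^v$ with
$v\in E\setminus\{0\}$, and put
\[
 Z=\bigcup_{F\in\CC_E}F,\qquad U=X\setminus Z,\qquad R=\Sym E^\perp\subset S.
\]
The local terms and their sum are defined by
\[
 \mu_E(\alpha,F)=\intE B_v(\alpha,F),\qquad
 \rho_E(\alpha)=\sum_{F\in\CC_E}i_*\mu_E(\alpha,F)\in H_d^T(Z).
\]

\begin{theo}\label{theo:main}
Let $X$ be as in {\rm(A)} or {\rm(B)}, and let $E\subset V$ be any subspace
of dimension $r\geq1$.
\begin{enumerate}
\item The map $\rho_E$ is a left inverse of $i_*:H_*^T(Z)\to H_*^T(X)$. It
is $R$-linear and commutes with proper equivariant push-forward.
\item A class $\alpha\in H_d^T(X)$ satisfies
\begin{equation}\label{eq:main}
 \alpha\equiv\sum_{F\in\CC_E}i_*\mu_E(\alpha,F)\mod E^\perp H_*^T(X)
\end{equation}
if and only if $\alpha|_U\in E^\perp H_*^T(U)$. In that case
\begin{equation}\label{eq:bar}
 \bar\alpha=\sum_{F\in\CC_E}i_*\overline{\mu_E(\alpha,F)}\quad
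 \text{in } H_d(X).
\end{equation}
\item Formulas \eqref{eq:main} and \eqref{eq:bar} hold for every
$\alpha\in H_d^T(X)$ if $d<r$. In case {\rm(B)}, if $X$ is compact and
$H_T^*(X)$ is free over $S$, they hold for every $\alpha$ if $d<2r$.
\end{enumerate}
\end{theo}

We may take for $\kk$ the function field $\Rat(G_{d+1}(N_\Q))$ and for $E$
the tautological plane. Then \eqref{eq:bar} involves no choice, and its
terms are rational functions on the Grassmann manifold, as in Morelli's
formula.

In case (B) neither bound in (3) can be improved: take $E=V$ and the
fundamental class of $X=T$, respectively of $X=(S^2)^r$. In case (A) we can
say more.

\begin{theo}\label{theo:sharp}
Let $X$ be as in {\rm(A)}, and let $E\ne0$ be arbitrary.
\begin{enumerate}
\item For every $\alpha\in H_*^T(X)$ one can write
$\alpha|_U=\sum_jp_j[Y_j\cap U]$, with $p_j\in R$ and invariant subvarieties
$Y_j\not\subset Z$ of $X$. For any such expression,
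\[
 \alpha=\sum_{F\in\CC_E}i_*\mu_E(\alpha,F)+\sum_jp_j[Y_j]
 \quad\text{in } H_*^T(X).
\]
\item The maps $\rho_E$, for varying $X$, are the only degree preserving
maps with the properties in Theorem \ref{theo:main} {\rm(1)}.
\item If $X$ is a projective variety, $Z\neq X$ and $r\leq d\leq\dim X$,
then \eqref{eq:bar} fails for some $\alpha\in H_d^T(X)$.
\end{enumerate}
\end{theo}

To recover \eqref{eq:hattori}, suppose in case (A) that $X$ has finitely
many orbits of dimension at most $d$. Let $O$ be an orbit of dimension $d$
with isotropy subspace $K$. Then $O$ is open in $X^K$, and
$H_*^T(O)=\Sym K^*\cdot[O]$. Write $q\alpha=i_*\beta$ as in (F3), and
$\beta|_O=p[O]$. The rational function $e_O(\alpha)=p/q$ on $K$ is the
equivariant multiplicity of $\alpha$ along $O$ (cf. \cite[Section 4]{Bri}).

\begin{coro}\label{coro:toric}
Suppose that $0\le d<n$ and that $X$ has finitely many orbits of dimension
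at most $d$; for example, let $X$ be any toric variety. Let $E$ be a
$(d+1)$-plane transversal to all isotropy subspaces, and let $v_{E,O}$ span
its intersection with the isotropy subspace of $O$. Then every
$\alpha\in H_d^T(X)$ satisfies
\[
 \alpha\equiv\sum_{\dim O=d}e_O(\alpha)(v_{E,O})\,[\overline O]
 \mod E^\perp H_*^T(X),
\]
and the congruence holds with no other coefficients.
\end{coro}

Finally, let a complex algebraic torus act on a smooth projective variety
$X$ of dimension $m$, and take $\kk=\C$. Each $v\in V$ gives a holomorphic
vector field $w_v$ with zero set $X^v$. If $\codim Z\geq2$, the fields
$w_v$ with $v\in E$ span a foliation $\FF_E$ of rank $r$ with singular set
$Z$. For a polynomial $\phi$ in the Chern classes of weighted degree $m-d$,
where $0\le d<r$, and a connected component $Z'$ of $Z$, Baum and Bott
\cite{BB} define a residue $\Res_\phi(\FF_E,Z')\in H_{2d}(Z';\C)$.

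\begin{theo}\label{theo:BB}
In this situation, whatever the dimension of $Z'$,
\[
 \Res_\phi(\FF_E,Z')=\sum_{F\in\CC_E,\ F\subset Z'}i_*\intE
 \left(\frac{\phi(TX)|_F(v)}{e(\nu_F)(v)}\cap[F]\right)_{2d},
\]
where the integrand is understood to be $0$ when $F$ is not a component
of $X^v$.
\end{theo}

\section{Integration of piecewise rational functions}

In this section we prove Proposition \ref{prop:int}. Uniqueness follows
from the next lemma.

\begin{lemm}\label{lemm:span}
$\RR(E)$ is spanned by $\delta$ and by functions which are polynomial along
some non-zero vector.
\end{lemm}

\begin{proof}
We treat $f=[L;p,q]$ by induction on $\dim L$. If $L=0$, then $f$ is a
multiple of $\delta$. Let $L\neq0$; we may assume $q|_L\ne0$. Suppose that
the linear factors $u_j$ of $q$ span $L^*$. Then $\deg p=\deg q>0$, so
$p=\sum_ju_jp_j$ on $L$ with homogeneous $p_j$, and
$p/q=\sum_jp_j/(q/u_j)$. Repeating this step, we obtain an identity
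$p/q=\sum_ap_a/q_a$ of rational functions of degree $0$ on $L$, in which
$q_a$ divides $q$ and the factors of $q_a$ have a common zero
$\lambda_a\in L\setminus\{0\}$.

The function $[L;p_a,q_a]$ is polynomial along $\lambda_a$. The difference
$g=f-\sum_a[L;p_a,q_a]$ is supported on a finite union of proper subspaces
of $L$. By inclusion and exclusion it is a linear combination of functions
$g1_{L'}$ with $L'\subsetneq L$, and the induction hypothesis applies to
these.
\end{proof}

For existence we begin with one variable. Let $h:\kk\to\kk$ agree with a
rational function $g$ outside a finite set. Put
\[
 \Sigma(h)=\sum_{a\in\kk}\bigl(h(a)-\CT_ag\bigr),
\]
where $\CT_ag$ is the constant term of the Laurent expansion of $g$ in
powers of $s-a$. The sum is finite. The functional $\Sigma$ is linear,
vanishes on polynomial functions, and is invariant under the substitutions
$s\mapsto bs+c$ with $b\neq0$. For $f\in\RR(E)$ and $0\ne e\in E$, the formula
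\[
 (\Sigma_ef)(v)=\Sigma\bigl(s\mapsto f(v+se)\bigr)
\]
therefore defines a function on $E/\kk e$ which is invariant under
multiplication by non-zero scalars. Clearly $\Sigma_e\delta=\delta$.

\begin{lemm}\label{lemm:Sigma}
$\Sigma_ef$ belongs to $\RR(E/\kk e)$. If $f$ is polynomial along $\lambda$,
then $\Sigma_ef$ is zero when $\lambda\in\kk e$, and is polynomial along the
image of $\lambda$ otherwise.
\end{lemm}

\begin{proof}
For the first assertion let $f=[L;p,q]$. If $e\notin L$, then $L$ embeds in
$E/\kk e$, and $\Sigma_ef$ is $f$ transported to the image. If $e\in L$, we
may assume $L=E$. Write $v=y+se$ with $y$ in a complement of $\kk e$, and
\[
 q=q_0(y)\prod_j\bigl(s-l_j(y)\bigr),
\]
where the $l_j$ are linear and $q_0$ is a scalar multiple of a product of
linear forms. Then $\Sigma_ef(y)=0$ if $q_0(y)=0$. Divide the remaining $y$
into pieces according to which differences $l_j(y)-l_k(y)$ vanish. Each
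piece is the complement of finitely many hyperplanes in a subspace. On it
\[
 \Sigma_ef(y)=-\sum_a\CT_a(p/q),
\]
where $a$ runs over the distinct values among the $l_j(y)$. This is a
polynomial divided by a product of $q_0$ and non-vanishing differences
$l_j-l_k$. It has degree $0$ by scale invariance. Hence
$\Sigma_ef\in\RR(E/\kk e)$.

Now let $f\in\RR(E)$ be polynomial along $\lambda$. If $\lambda\in\kk e$, then
$\Sigma_ef=0$ because $\Sigma$ kills polynomials. In general, write $f$ as a
sum of functions $[L;p,q]$, and let $D$ bound the degrees of the
numerators. On any affine line, $f$ agrees outside a finite set with a sum
of some of the fractions $p/q$. So the polynomials $c\mapsto f(v+c\lambda)$
have degree at most $D$, and
\[
 f(v+c\lambda)=\sum_{j=0}^D\ell_j(c)f(v+j\lambda),
\]
where the $\ell_j$ are the Lagrange polynomials for the nodes $0,\dots,D$.
Replace $v$ by $v+se$ and apply $\Sigma$. We find that $\Sigma_ef$ satisfies
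the same identity, which proves the last assertion.
\end{proof}

Choose a basis $e_1,\dots,e_r$ of $E$ and put
\begin{equation}\label{eq:explicit}
 \intE f=f(0)-\Sigma_{e_r}\cdots\Sigma_{e_1}f .
\end{equation}
The operator $\Sigma_{e_r}\cdots\Sigma_{e_1}:\RR(E)\to\RR(0)=\kk$ sends
$\delta$ to $1$. By Lemma \ref{lemm:Sigma} it kills every function which is
polynomial along a non-zero vector. This completes the proof of Proposition
\ref{prop:int}, and shows that \eqref{eq:explicit} does not depend on the
basis. For $r=2$ the formula reduces to
\begin{equation}\label{eq:rank2}
 \intE f=f(e_1)+\Sigma\bigl(s\mapsto f(se_1+e_2)\bigr).
\end{equation}

\section{Proof of Theorem \ref{theo:main} and Theorem \ref{theo:sharp}}

We begin with the properties of the integrand.

\begin{proof}[Proof of Proposition \ref{prop:B}]
Put $b(v)=B_v(\alpha,F)$. It is invariant under multiplication of $v$ by
non-zero scalars, since rescaling $s$ does not change a constant term. We
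show by induction on $\dim K$ that $1_Kb$ is piecewise rational for every
rational subspace $K$.

Choose $q$ as in (F3), of degree $m$, with $q\alpha=i_*\beta$ and
$\beta\in H_*^T(X^K)$. If $v\in K$ and $q(v)\neq0$, then $X^v=X^K$, and we
may use this pair $(q,\beta)$ in \eqref{eq:B}. We have
\[
 \tau_{sv}q=q(v)s^m\Bigl(1+\sum_{j=1}^m\frac{q_j(v)}{q(v)}s^{-j}\Bigr),
\]
where the $q_j(v)\in S$ depend polynomially on $v$. Also $\tau_{sv}\beta$ is
a polynomial in $s$ and $v\in K$. When we invert $\tau_{sv}q$ by the
geometric series, only a bounded number of terms contribute to
\eqref{eq:B}. Hence on $K\cap\{q\ne0\}$ the function $b$ is a vector valued
polynomial divided by a power of $q$, and it has degree $0$. The set
$K\cap\{q=0\}$ is a finite union of smaller rational subspaces. It is dealt
with by inclusion and exclusion and the induction hypothesis.

In the smooth case let $\beta_F$ be the part on $F$ of the class $\beta$ in
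\eqref{eq:B}. The self-intersection formula gives
$q\,x|_F\cap[F]=e(\nu_F)\cap\beta_F$. The forgetful map sends
$\tau_{sv}\beta_F/\tau_{sv}q$ to
\[
 \frac{\beta_F(sv)}{q(sv)}=\frac{x|_F(sv)}{e(\nu_F)(sv)}\cap[F].
\]
By homogeneity the constant term in $s$ is the part of dimension $d$. This
proves \eqref{eq:smooth}.
\end{proof}

If $u\in V^*$ and $u(v)=0$, then $\tau_{sv}u=u$, so
$B_v(u\alpha)=uB_v(\alpha)$. Hence $\rho_E$ is $R$-linear. If $f$ is a proper
equivariant map, then $q\alpha=i_*\beta$ implies $qf_*\alpha=i_*f_*\beta$, so
$B_v(f_*\alpha)=f_*B_v(\alpha)$. Now $\rho_E(\alpha)$ is the integral of the
function $v\mapsto i_*B_v(\alpha)\in H_*^T(Z)$ on $\Proj(E)$. Hence $\rho_E$
commutes with $f_*$.

The following lemma is the key step.

\begin{lemm}\label{lemm:key}
Let $0\neq\lambda\in E$ and $\gamma\in H_*^T(X^\lambda)$. Then $\rho_E$ sends
the image of $\gamma$ in $H_*^T(X)$ to the image of $\gamma$ in $H_*^T(Z)$.
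\end{lemm}

\begin{proof}
Since $\rho_E$ commutes with push-forward, we may assume $X=X^\lambda$.
Then $Z=X$, and every isotropy subspace contains $\lambda$. We claim that
the function $v\mapsto i_*B_v(\gamma)\in H_*^T(X)$ is polynomial along
$\lambda$.

Fix $v\in E$. We have $X^{v+c\lambda}=X^v$ for all $c\in\kk$. For each isotropy
subspace not containing $v$, choose a character which vanishes on it but not
at $v$. By (F3), some power $q$ of their product satisfies
$q\gamma=i_*\beta$ with $\beta\in H_*^T(X^v)$. All the chosen characters
vanish at $\lambda$. Hence $q(v+c\lambda)=q(v)\neq0$ and
$\tau_{s(v+c\lambda)}q=\tau_{sv}q$. Therefore
\[
 B_{v+c\lambda}(\gamma)=
 \CT_\infty\frac{\tau_{s(v+c\lambda)}\beta}{\tau_{sv}q}
 \qquad\text{for every } c\in\kk .
\]
The numerator is a polynomial in $s$ and $c$, as one sees by applying (F2)
to the smallest rational subspace containing $v$ and $\lambda$. This proves
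the claim. Proposition \ref{prop:int} now gives
$\rho_E(\gamma)=B_0(\gamma)=\gamma$.
\end{proof}

It remains to find enough classes of this kind. For an isotropy subspace
$K$, put $X_{(K)}=\{z\mid V_z=K\}$. It is open in $X^K$, and $T/T_K$ acts on it
with finite stabilizers.

\begin{lemm}\label{lemm:strata}
Let $Y\subset X$ be a union of sets of the form $X^K$. For each isotropy
subspace $K$ of $Y$, let $G_K\subset H_*^T(X^K)$ be a subspace which
restricts onto $H_*^T(X_{(K)})$. Then $H_*^T(Y)$ is the sum of the images of
the $G_K$.
\end{lemm}

\begin{proof}
Note that $X^K\subset Y$ for every isotropy subspace $K$ of $Y$. Take a
minimal such $K$. Then $Y'=Y\setminus X_{(K)}$ is the union of the $X^{K'}$
for the other isotropy subspaces $K'$ of $Y$. After subtracting an element
of $i_*G_K$, a given class on $Y$ vanishes on $X_{(K)}$. By (F1) it then
comes from $Y'$. The lemma follows by induction on the number of isotropy
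subspaces.
\end{proof}

\begin{lemm}\label{lemm:onto}
The restriction $H_*^T(X^K)\to H_*^T(X_{(K)})$ is onto.
\end{lemm}

\begin{proof}
In (A) this is part of (F1). In (B) (cf. \cite[Section 4]{AFP}) we use
induction on $\codim K$, the case $K=V$ being trivial. Put
$Y=X^K\setminus X_{(K)}$, the union of the $X^{K'}$ for the isotropy subspaces
$K'\supsetneq K$. By the induction hypothesis and Lemma \ref{lemm:strata},
$H_*^T(Y)$ is spanned by classes coming from these $X^{K'}$.

Let $E'$ be a complement of $K$ in $V$. A subspace containing $K$ meets $E'$
non-trivially if and only if it is larger than $K$. Thus $Y$ is the set $Z$
belonging to the space $X^K$ and the plane $E'$. By Lemma \ref{lemm:key},
$\rho_{E'}$ is a left inverse of $H_*^T(Y)\to H_*^T(X^K)$. So this map is
injective in all degrees, and the long exact sequence gives the assertion.
\end{proof}

\begin{lemm}\label{lemm:formal}
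In case {\rm(B)}, suppose that $X$ is compact and $H_T^*(X)$ is free over $S$.
If $K$ has codimension $l$, then $H_j^{T/T_K}(X_{(K)})=0$ for $j<2l$.
\end{lemm}

\begin{proof}
By (F4) it suffices to show that $H_c^j(X_{(K)}/T)=0$ for $j<l$. This is
trivial for $l=0$, and we use induction on $l$. Put $G=T/T_K$. One always has
\[
 \dim H^*(X^T)\leq\dim H^*(X^K)\leq\dim H^*(X),
\]
and freeness is equivalent to equality of the outer terms. Hence
$H_G^*(X^K)$ is free too. The Atiyah-Bredon sequence of the $G$-space $X^K$
is therefore exact (\cite{Bre}; see \cite[Section 1]{AFP}). At its last
term, exactness says that the connecting homomorphism
\[
 \bigoplus_{K'}H^{j-1}_{G,c}(X_{(K')})\longrightarrow
 H^j_{G,c}(X_{(K)})=H_c^j(X_{(K)}/T)
\]
is onto. Here $K'$ runs over the isotropy subspaces of codimension $l-1$
containing $K$. We have
$H^*_{G,c}(X_{(K')})\cong H_c^*(X_{(K')}/T)\otimes H^*(BS^1)$, which vanishes
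in degrees less than $l-1$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(1) The isotropy subspaces of $Z$ are those which meet $E$ non-trivially. By
Lemmas \ref{lemm:strata} and \ref{lemm:onto}, $H_*^T(Z)$ is spanned by
classes coming from the $X^\lambda$ with $0\neq\lambda\in E$. Lemma
\ref{lemm:key} shows that $\rho_Ei_*$ is the identity. The other assertions
were proved above.

(2) The condition is necessary, because the right hand side of
\eqref{eq:main} restricts to zero on $U$. For the converse, note that
$H_*^T(X)\to H_*^T(U)$ is onto, by (1) and (F1). If
$\alpha|_U\in E^\perp H_*^T(U)$, we can therefore write
\begin{equation}\label{eq:decomp}
 \alpha=i_*\gamma+\sum_ju_j\alpha_j,\qquad \gamma\in H_*^T(Z),\quad
 u_j\in E^\perp .
\end{equation}
By (1), $\alpha-i_*\rho_E(\alpha)=\sum_ju_j(\alpha_j-i_*\rho_E(\alpha_j))$,
which is \eqref{eq:main}. The forgetful map then gives \eqref{eq:bar}.

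(3) We apply Lemma \ref{lemm:strata} to $Y=X$. If $K\cap E\neq0$, take
$G_K=H_*^T(X^K)$; its image lies in $i_*H_*^T(Z)$. If $K\cap E=0$, then
$\codim K\geq r$ and $V^*=K^\perp+E^\perp$. So (F2) gives
\begin{equation}\label{eq:Rgen}
 H_*^T(X_{(K)})=R\cdot H_*^{T/T_K}(X_{(K)}).
\end{equation}
By (F4) and Lemma \ref{lemm:onto}, we can take for $G_K$ an $R$-module
generated by classes of dimension at least $r$. Under the freeness
assumption, Lemma \ref{lemm:formal} replaces $r$ by $2r$. If $d$ is below
this bound, the elements of $G_K$ of dimension $d$ lie in $E^\perp G_K$.
Hence every $\alpha\in H_d^T(X)$ has the form \eqref{eq:decomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Let $P$ be the $R$-module generated by the classes $[Y]$ of the invariant
subvarieties $Y\not\subset Z$. By \eqref{eq:Rgen}, (F4) and Lemma
\ref{lemm:strata}, we have $H_*^T(X)=i_*H_*^T(Z)+P$.

Let $\rho$ be any system of degree preserving maps with the properties in
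Theorem \ref{theo:main} (1). For $Y\not\subset Z$, the class $\rho[Y]$ is
pushed forward from $H^T_{\dim Y}(Y\cap Z)$. This group is zero, because
$\dim(Y\cap Z)<\dim Y$. So $\rho$ kills $P$. It is prescribed on
$i_*H_*^T(Z)$, and (2) follows. The decomposition of $H_*^T(X)$ also shows
that $P$ restricts onto $H_*^T(U)$. For any expression as in (1), (F1) gives
$\alpha=i_*\gamma+\sum_jp_j[Y_j]$. Applying $\rho_E$ we get
$\gamma=\rho_E(\alpha)$, which proves (1).

For (3) it suffices to find an invariant subvariety $Y\not\subset Z$ of
dimension $d$. Indeed, $\rho_E[Y]=0$, whereas the ordinary class of $Y$ has
positive degree. Starting from $X$, it is enough to show that every
invariant subvariety $Y\not\subset Z$ with $\dim Y>r$ contains an invariant
prime divisor which is not contained in $Z$.

If $Y$ has no dense orbit, it carries a non-constant invariant rational
function, by Rosenlicht's theorem. The level sets give infinitely many
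invariant prime divisors, and only finitely many of them lie in $Z$.
Suppose that $Y$ has a dense orbit, with isotropy subspace $K$. Then
$K\cap E=0$, and the normalization of $Y$ is a complete toric variety whose
rays span $V/K$. Since $\dim V/K>r$, some ray is not in the image of $E$.
The generic isotropy subspace of the corresponding divisor is the inverse
image of the line spanned by this ray, and it meets $E$ trivially.
\end{proof}

\begin{rem}
The following example shows the role of the integral. Let a torus of
dimension $2$ act on $X=\mathbb{A}^3$ with weights $u_1$, $u_2$, $u_1+u_2$.
Take $E=V$ and $\alpha=u_1^3[X]$, and identify $H_*^T(X)$ with $S$. The set
$\CC_E$ consists of the three axes and the origin. By \eqref{eq:B}, the axes
contribute
\[
 0,\qquad u_1(u_1+u_2)(u_1-u_2),\qquad -u_1u_2(2u_1+u_2)
\]
to \eqref{eq:main}. These do not add up to $\alpha$. At the origin the
integrand is $f(v)\,u_1u_2(u_1+u_2)$, where $f(a,b)=a^2/(b(a+b))$ if
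$ab(a+b)\neq0$, and $f=0$ otherwise. By \eqref{eq:rank2},
\[
 \intE f=-\CT_{-1}\frac{s^2}{s+1}=2 .
\]
With the term $2u_1u_2(u_1+u_2)$ the sum is $u_1^3$.
\end{rem}

\section{Toric varieties and multi-fans}

\begin{proof}[Proof of Corollary \ref{coro:toric}]
Let $0\ne v\in E$. By transversality, $X^v$ consists of orbits of dimension
at most $d$. Hence its orbits $O$ of dimension $d$ are open in it, and their
closures form a basis of $H_d^T(X^v)$. Take $q$ and $\beta$ as in
\eqref{eq:B}, and write $\beta|_O=p[O]$. By the injectivity in (F3), $p/q$
equals $e_O(\alpha)$, which is therefore regular at $v$. Since $p$ and $q$
have the same degree, $\CT_\infty(\tau_{sv}p/\tau_{sv}q)=p(v)/q(v)$. Thus
\[
 B_v(\alpha)=\sum_{O\subset X^v,\ \dim O=d}e_O(\alpha)(v)\,[\overline O].
\]
The integrand is supported at the finitely many points $v_{E,O}$ of
$\Proj(E)$, and Theorem \ref{theo:main} gives the congruence.

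The functional $\alpha\mapsto e_O(\alpha)(v_{E,O})$ on $H_d^T(X)$ takes the
value $1$ on $[\overline O]$ and $0$ on the other orbit closures. It vanishes
on $E^\perp H^T_{d+1}(X)$, because $B_v$ is $R$-linear and
$H_{d+1}^T(X^v)=0$. So the coefficients are unique.
\end{proof}

Let $X$ be a simplicial toric variety and $O$ the orbit of a cone $\sigma$
of multiplicity $m_\sigma$. Then $x_\sigma\cap[X]=[V(\sigma)]/m_\sigma$, and
the projection formula gives $e_O(x\cap[X])=\iota_\sigma^*(x)\,e_O([X])$.
Taking $x=x_\sigma$ determines $e_O([X])$, and we obtain
\[
 e_O(x\cap[X])=\frac{\iota_\sigma^*(x)}{m_\sigma\,\iota_\sigma^*(x_\sigma)} .
\]
So Corollary \ref{coro:toric} specializes to \eqref{eq:hattori}, and it
contains Theorem 2.1 and Corollary 2.3 of \cite{Hat1}.

For multi-fans, \cite[Corollary 5.3]{Hat1} establishes \eqref{eq:hattori}
under completeness and a Gorenstein$^*$ condition. In \cite{Hat2} the
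multi-fan is assumed to come from a torus orbifold whose cohomology is
generated in degree two. Working modulo $E^\perp$ makes these assumptions
unnecessary. The reduction to square-free monomials used below is that of
\cite[Proposition 3]{PT}.

Let $\Delta$ be a simplicial multi-fan in $N$ with edge vectors $v_i$. We use
only that the $v_i$ are indexed by the vertices of a finite simplicial
complex, and that for each simplex $J$ the vectors $v_j$, $j\in J$, form a
basis of a subspace $V_J$. The face ring $H_T^*(\Delta)$ over $\kk$ has
generators $x_i$ of degree $2$, and is an $S$-algebra through
$u=\sum_iu(v_i)x_i$. Put $x_J=\prod_{j\in J}x_j$. Let
$\iota_J^*:H_T^*(\Delta)\to\Sym V_J^*$ send the $x_j$ with $j\in J$ to the
dual basis, and the other $x_i$ to $0$.

\begin{prop}\label{prop:multi}
Let $1\leq k\leq n$, and let $E$ be an $(n-k+1)$-plane with $E\cap V_I=0$ for
all simplices $I$ with $|I|<k$. For $|J|=k$ let $v_{E,J}$ span the line
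$E\cap V_J$. Then every $x\in H_T^{2k}(\Delta)$ satisfies
\[
 x\equiv\sum_{|J|=k}\frac{\iota_J^*(x)}{\iota_J^*(x_J)}(v_{E,J})\,x_J
 \mod E^\perp H_T^*(\Delta).
\]
\end{prop}

\begin{proof}
Let $|I|<k$ and $i\in I$. There is $u\in E^\perp$ with $u(v_i)=1$ and
$u(v_j)=0$ for the other $j\in I$. Hence
$x_ix_I\equiv-\sum_{j\notin I}u(v_j)x_jx_I$. By induction on the degree,
$x\equiv\sum_{|J|=k}c_Jx_J$ for some constants $c_J$. The ring homomorphism
$y\mapsto\iota_J^*(y)(v_{E,J})$ kills $E^\perp$, and it kills $x_{J'}$ for
$J'\neq J$ with $|J'|=k$. It does not kill $x_J$, since $v_{E,J}$ lies in no
$V_I$ with $I\subsetneq J$. Applying it to the congruence gives $c_J$.
\end{proof}

\section{Baum-Bott residues}

We now prove Theorem \ref{theo:BB}. Let $T$ denote the maximal compact
torus. We use case (B) with $\kk=\C$, for the class
$\alpha=\phi(TX)\cap[X]\in H_{2d}^T(X)$ formed from the equivariant Chern
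classes. By Proposition \ref{prop:B} it is enough to show that
\begin{equation}\label{eq:BBgoal}
 \overline{\rho_E(\alpha)}=\sum_{Z'}\Res_\phi(\FF_E,Z')
 \quad\text{in } H_{2d}(Z)=\bigoplus_{Z'}H_{2d}(Z').
\end{equation}
This is stronger than \eqref{eq:bar}, because $H_{2d}(Z)\to H_{2d}(X)$ need
not be injective. We shall lift the right hand side to an equivariant class
modulo $E^\perp$, and then apply Theorem \ref{theo:main} (1).

We first recall the definition of the residues. Take an invariant real
analytic Hermitian metric on $X$ and a basis $e_1,\dots,e_r$ of $E$, and put
$\psi=|w_{e_1}\wedge\dots\wedge w_{e_r}|^2$. This invariant real analytic
function has zero set $Z$, and it has no critical value in $(0,\epsilon]$
for small $\epsilon>0$. Hence the inclusion of $U_0=\{\psi>\epsilon\}$ in $U$
is a homotopy equivalence. Duality gives
\[
 H^*(X,U_0)\cong H_{2m-*}(Z),\qquad H_T^*(X,U_0)\cong H^T_{2m-*}(Z).
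\]

On $U$ there is an exact sequence of holomorphic vector bundles
\[
 0\to U\times E\to TX|_U\to Q\to0 .
\]
A connection $\nabla^Q$ on $Q$ is \emph{basic} if it is of type $(1,0)$ and
$\nabla^Q_{w_v}\eta=[w_v,\eta]$ for all $v\in E$ and all local holomorphic
sections $\eta$. Basic connections exist \cite[Section 3]{BB}, and by
averaging we may take $\nabla^Q$ invariant. Split the sequence orthogonally
and give $U\times E$ the trivial connection. Choose an invariant connection
$\nabla$ on $TX$ which agrees with the direct sum connection on
$\{\psi>\epsilon/2\}$, and let $\Omega$ be its curvature. Since
$m-d>m-r$, Bott's vanishing theorem \cite[Section 3]{BB} shows that the
Chern-Weil form $\phi(\Omega)$ vanishes on this open set. By definition, its
class in $H^{2m-2d}(X,U_0)\cong H_{2d}(Z)$ is the right hand side of
\eqref{eq:BBgoal}.

Let $C(X)$ be the Cartan complex of polynomial maps from $V$ to the
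invariant complex differential forms on $X$. With the usual normalizations,
the equivariant class $\phi(TX)$ is represented by $\phi(\Omega+\theta)$,
where $\theta$ is the moment of $\nabla$ \cite[Chapter 7]{BGV}. For real $v$,
$\theta(v)$ is the Lie derivative minus the covariant derivative along
$w_v+\overline{w_v}$, and $\theta$ is extended linearly to $V$.

Over $U_0$ the moment respects the splitting. It vanishes on $U\times E$,
because the constant sections are both invariant and parallel. Since
$\nabla^Q$ is of type $(1,0)$, on holomorphic sections of $Q$ it is given by
\[
 \theta(v)\eta=[w_v,\eta]-\nabla^Q_{w_v}\eta .
\]
Both sides are complex linear in $v$, so this holds for all $v\in V$. Thus
$\theta(v)=0$ on $U_0$ for $v\in E$. Consequently $\phi(\Omega+\theta)$
vanishes on $U_0$ modulo $E^\perp$. It defines a cocycle of $C/E^\perp C$,
where $C=C(X)\oplus C(U_0)[-1]$ is the relative Cartan complex.

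Since $X$ is smooth and projective, $H_*^T(X)$ is free over $S$
\cite[Theorem 14.1]{GKM}, hence over $R$. By Theorem \ref{theo:main} (1),
$H_*^T(Z)$ is a direct summand of it as an $R$-module. So a basis of
$E^\perp$ is a regular sequence on the cohomology of both $C$ and $C(X)$.
These are complexes of free $S$-modules, and it follows that for both of
them reduction modulo $E^\perp$ commutes with taking cohomology.

The cocycle above is therefore represented by a class
$\gamma\in H_{2d}^T(Z)$ such that
\[
 i_*\gamma\equiv\alpha\mod E^\perp H_*^T(X).
\]
Evaluating the cocycle at $v=0$ shows that $\bar\gamma$ is the right hand
side of \eqref{eq:BBgoal}. Applying the $R$-linear map $\rho_E$ to the
congruence, we obtain $\gamma\equiv\rho_E(\alpha)$ modulo $E^\perp H_*^T(Z)$.
Hence $\bar\gamma=\overline{\rho_E(\alpha)}$. This proves \eqref{eq:BBgoal}
and Theorem \ref{theo:BB}. \qed

\end{document}
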